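\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\SN}{\mathbb{S}^N}
\newcommand{\dv}{\operatorname{div}}

\title[Beckner's Inequality under Moment Constraints]{On Beckner's Inequality under Higher Order Moment Constraints on $\mathbb{S}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $Q$-curvature type problem
$$\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\SN}e^{Nu}}\Big)=0\quad\text{on }\SN$$
when the moments of $e^{Nu}$ vanish up to order $m$. Let $D$ be the Delsarte--Goethals--Seidel number, which equals $2$, $N+2$, $2N+2$ for $m=1,2,3$. For each $m\ge2$ and all large $N$ we prove that such solutions are constant if $\alpha\ge\frac1D$. We also prove Beckner's inequality with coefficient $\frac1D$ and no additive constant, even after the modes of degree at most $m$ are deleted from the energy. In this form the coefficient is optimal. For every $N\ge2$ and every $m$ we obtain the same conclusions for $\alpha\ge\frac{N}{(N-1)D}$. No symmetry is assumed. The proofs rest on a reflection identity for the logarithmic potential and on two refined estimates, one for the defect in this identity and one for the entropy at small scales.
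\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $N\ge2$ and let $dw$ be the uniform probability measure on $\SN$. The Paneitz operator $P_N$ multiplies spherical harmonics of degree $j\ge1$ by $\Gamma(j+N)/\Gamma(j)$ and annihilates constants. By Beckner's inequality \cite{B}, the functional
$$J_\alpha(u):=\frac\alpha2\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\ln\int_{\SN}e^{Nu}dw$$
is non-negative on $H^{N/2}(\SN)$ when $\alpha=1$. Its critical points solve
\begin{equation}\label{eq}
\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\SN}e^{Nu}dw}\Big)=0\quad\text{on }\SN .
\end{equation}
One expects to be able to lower $\alpha$ on the sets
$$\mathcal L_m=\Big\{u\in H^{N/2}(\SN):\ \int_{\SN}e^{Nu}Y\,dw=0\text{ for all harmonics $Y$ of degree }1,\dots,m\Big\}.$$

The case $m=1$ is the conjecture of Chang and Yang \cite{CY}: $J_\alpha\ge0$ on $\mathcal L_1$ for $\alpha\ge\frac12$. On $\mathbb S^2$ it was proved by Gui and Wei \cite{GW} for axially symmetric functions and by Gui and Moradifam \cite{GM} in general. After the work of Gui, Hu and Xie \cite{GHX}, the axially symmetric case was settled on $\mathbb S^4$ by Li, Wei and Ye \cite{LWY} and on $\mathbb S^6$ by Gui, Li, Wei and Ye \cite{GLWY6}. The last paper is our starting point. Recently its authors proved the inequality for all $N\ge3$ without symmetry \cite{GLWY}. Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} then showed that for $N\ge 3$, $\alpha\ge\frac12$, $\alpha\ne1$, all solutions of \eqref{eq} are constant.

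For $m\ge2$ much less is known. On the circle, the Szeg\H{o} limit theorem gives $J_{1/(m+1)}\ge0$ on $\mathcal L_m$, as observed by Widom \cite{W}. For $N\ge2$, Chang and Hang \cite{CH} and Hang \cite{H} proved lower bounds with an additive constant for $\alpha>1/\Theta$, where $\Theta$ is the least number of nodes of a positive cubature formula of degree $m$. Zhou and Zou \cite{ZZ} reached $\alpha=1/\Theta$, again with an additive constant. They use the smaller energy $\|(-\Delta)^{N/4}u\|_2^2$, and show that for this energy the constant cannot be zero when $N$ is large. Li and Sun \cite{LS} obtained sharp inequalities without additive constant on the CR sphere under holomorphic moment constraints, and note that the problem with higher moments is open in general.

In this paper we treat the real sphere. Put $\ell=\lfloor m/2\rfloor$ and
$$D=D(N,m)=\begin{cases}\binom{N+\ell}{N}+\binom{N+\ell-1}{N},&m=2\ell,\\[2pt]2\binom{N+\ell}{N},&m=2\ell+1.\end{cases}$$
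This is the lower bound for $\Theta$ of Delsarte, Goethals and Seidel \cite{DGS}. For $m=1,2,3$ one has $\Theta=D=2,\ N+2,\ 2N+2$. Let $u^\sharp$ be the projection of $u$ on the harmonics of degree greater than $m$. As in \cite{LS}, we consider the smaller functional
$$J_{\alpha,m}(u):=\frac\alpha2\int_{\SN}u^\sharp P_Nu^\sharp dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\ln\int_{\SN}e^{Nu}dw\le J_\alpha(u).$$
Our main theorem extends the results for $m=1$ to moments of every order.

\begin{theorem}\label{main}
For every $m\ge2$ there is $N_0(m)$ such that the following hold for $N\ge N_0(m)$ and $\alpha\ge\frac1D$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq} in $\mathcal L_m$ is constant.
\item[(ii)] $J_{\alpha,m}(u)>0$ for every non-constant $u\in\mathcal L_m$. In particular, $\inf_{\mathcal L_m}J_\alpha=0$.
\end{enumerate}
\end{theorem}

In an arbitrary dimension we lose a factor $\frac N{N-1}$, whatever the value of $m$.

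\begin{theorem}\label{all}
Let $N\ge2$, $m\ge1$ and $\alpha\ge\frac{N}{(N-1)D}$. Then every critical point of $J_{\alpha,m}$ restricted to $\mathcal L_m$ is constant, and (i), (ii) of Theorem \ref{main} hold.
\end{theorem}

The number $\frac1D$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $N\ge2$ and $m\ge1$.
\begin{enumerate}
\item[(i)] $J_{\alpha,m}$ is bounded below on $\mathcal L_m$ if and only if $\alpha\ge\frac1D$.
\item[(ii)] Let $m=2$ or $3$. Then $\inf_{\mathcal L_m}J_\alpha=-\infty$ for $0<\alpha<\frac1D$, and \eqref{eq} has a non-constant solution in $\mathcal L_m$ for almost every $\alpha\in\big(\binom{N+m}{N}^{-1},\frac1D\big)$.
\end{enumerate}
\end{theorem}

The first assertion of (ii) is essentially the optimality statement of \cite{CH,H}. Thus for large $N$ the exact threshold, both for the inequality and for uniqueness, is $\frac1{N+2}$ on $\mathcal L_2$ and $\frac1{2N+2}$ on $\mathcal L_3$. On $\mathbb S^6$, Theorem \ref{all} replaces the condition $\alpha\ge\frac12$ of \cite{GLWY6} by $\alpha\ge\frac3{20}$ on $\mathcal L_2$ and by $\alpha\ge\frac3{35}$ on $\mathcal L_3$, while one cannot go below $\frac18$ and $\frac1{14}$. Our method also says something about all solutions of \eqref{eq} with $\alpha<\frac12$, with no moment assumption; see Proposition \ref{first}, from which the theorem of \cite{GLWY6} follows as well.

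\begin{remark}
We expect Theorem \ref{main} to hold for all $N\ge2$, but we do not prove this, and we do not compute $N_0(m)$. For $m\ge2$ and $N<N_0(m)$ the range $\frac1D\le\alpha<\frac N{(N-1)D}$ remains open. For $m\ge4$ we claim optimality only for $J_{\alpha,m}$.
\end{remark}

The proof in \cite{GHLWXY} bounds the maximum of the density. It uses the absence of Lagrange multipliers, which is special to $m=1$. We argue differently. We write the gradient of the logarithmic potential as an average of reflected gradients of the density. The moment conditions allow us to insert the polynomial of \cite{DGS} in this average, and Jensen's inequality then gives Theorem \ref{all}. To remove the factor $\frac N{N-1}$, we show that Jensen's inequality is nearly an equality only near a cluster of mass about $\frac1D$. Such a cluster is excluded for solutions of \eqref{eq} by a version of the integral identity in \cite[Section 2]{GHLWXY}. For the inequality, a cluster produces a gain of order $N$ along the heat flow, against a loss of order $\sqrt N\ln^2N$ at small scales.

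Section 2 contains the dual formulation and the reflection identity, and Section 3 the refined estimates. Theorems \ref{main} and \ref{all} are proved in Section 4. The two appendices contain the computations with spherical caps and the proof of Theorem \ref{sharp}.

\section{Preliminaries and some basic estimates}

Throughout, $x,y\in\SN$, $t=x\cdot y$ and $\beta=N/\alpha$. We write $\mathcal P_m$ for the polynomials of degree at most $m$ on $\SN$, and $f_j$ for the component of degree $j$ of a function $f$. A probability measure $\mu$ is called a \emph{design} if $\int p\,d\mu=\int p\,dw$ for all $p\in\mathcal P_m$. Thus $u\in\mathcal L_m$ exactly when $d\mu=\rho\,dw$, with $\rho=e^{Nu}/\int e^{Nu}dw$, is a design.

Let $G(t)=-\ln(1-t)$ and $\bar G=\int G(t)\,dw(y)$. We have $N\bar G\le3$, since $\bar G=1-\ln2$ for $N=2$ and $\bar G\le\int\frac t{1-t}dw=\frac1{N-2}$ for $N\ge3$. Convolution with $G$ multiplies harmonics of degree $j\ge1$ by $c_j=(N-1)!\,\Gamma(j)/\Gamma(j+N)$; see \cite{B}. For a probability measure $d\mu=\rho\,dw$ define
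$$H(\mu)=\int\rho\ln\rho\,dw,\qquad U(x)=\int G(t)\,d\mu(y)-\bar G,$$
$$I(\mu)=\iint G(t)\,d\mu\,d\mu-\bar G=\sum_{j\ge1}c_j\|\rho_j\|_2^2,\qquad F_\beta(\mu)=H(\mu)-\frac\beta2I(\mu).$$
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{B,CL} states that
\begin{equation}\label{hls}
H(\mu)\ge\frac N2I(\mu)\quad\text{for every probability measure $\mu$ with }H(\mu)<\infty .
\end{equation}

\begin{lemma}\label{dual}
\begin{enumerate}
\item[(a)] If $u\in\mathcal L_m$ and $\mu$ is its design, then $\frac N{(N-1)!}J_{\alpha,m}(u)\ge F_\beta(\mu)$.
\item[(b)] If $\mu$ is a design with bounded density, then $\frac N{(N-1)!}J_{\alpha,m}(u)\le F_\beta(\mu)$ for some $u\in\mathcal L_m$.
\item[(c)] If $u\in\mathcal L_m$ is a critical point of $J_{\alpha,m}$ restricted to $\mathcal L_m$, or a solution of \eqref{eq}, then $\rho$ is smooth and $\ln\rho=\beta U+p$ with $p\in\mathcal P_m$. In the second case $p$ is constant.
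\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v=\ln\rho$. Since $\rho_j=0$ for $1\le j\le m$,
$$\frac{N}{(N-1)!}J_{\alpha,m}(u)=H(\mu)+\sum_{j>m}\Big(\frac{\|v_j\|_2^2}{2\beta c_j}-\int\rho_jv_j\,dw\Big)\ge H(\mu)-\frac\beta2I(\mu).$$

(b) Let $p$ minimize the coercive function $\ln\int e^{\beta U+p}dw$ among the elements of $\mathcal P_m$ with mean zero, and put $Nu=\beta U+p$. Then $u\in\mathcal L_m$ and $\frac N{(N-1)!}J_{\alpha,m}(u)=\frac\beta2I(\mu)-\ln\int e^{Nu}dw$. By Jensen's inequality, $\ln\int e^{Nu}dw\ge\int Nu\,d\mu-H(\mu)=\beta I(\mu)-H(\mu)$.

(c) A constrained critical point satisfies $\alpha P_Nu^\sharp+(N-1)!(1-\rho)=\rho\tilde p$ for some $\tilde p\in\mathcal P_m$ with mean zero. Testing with $\tilde p$ gives $\int\rho\tilde p^2dw=0$, so $Nu^\sharp=\beta U$. For a solution of \eqref{eq}, $Nu-\beta U$ is constant. By Beckner's inequality $\rho$ lies in every $L^s$ with $s<\infty$, and smoothness follows by elliptic regularity.
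\end{proof}

Next we recall the polynomial of \cite{DGS}. Let $q$ be the Jacobi polynomial $P_\ell^{(N/2,N/2-1)}$ if $m=2\ell$, and $P_\ell^{(N/2,N/2)}$ if $m=2\ell+1$, normalized by $q(1)=1$. Set $r=q^2$ in the first case and $r=\frac{1+t}2q^2$ in the second. Then $r$ has degree $m$, and
\begin{equation}\label{r}
0\le r\le r(1)=1\ \text{ on }[-1,1],\qquad\int r(t)\,dw(y)=\frac1D
\end{equation}
by \cite{DGS} and \cite[Theorem 7.32.1]{S}. Markov's inequality gives $|r'|\le m^2$ and $|r''|\le m^4$ on $[-1,1]$. Since all zeros of $r$ lie in $[-1,1)$, we have $r'(1)\ge m/2$.

Let $d\mu=\rho\,dw$ be a probability measure with $\rho$ smooth and positive, and put $V=\nabla\ln\rho$. For $x\ne y$, let $R=R(x,y)$ be the orthogonal reflection of $\mathbb R^{N+1}$ which exchanges $x$ and $y$. It also exchanges their tangent spaces. Given a unit vector $\zeta\perp x$, write $s=\zeta\cdot y$. Then, with gradients taken in $y$,
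\begin{equation}\label{R}
R\zeta=\zeta+\frac{s(x-y)}{1-t}=\nabla s+\frac{s\nabla t}{1-t},\qquad R\zeta\cdot\nabla t=s,\qquad R\zeta\cdot\nabla s=1-\frac{s^2}{1-t}.
\end{equation}

\begin{lemma}\label{refl}
For every polynomial $f$ with $f(1)=1$,
$$\int f(t)RV(y)\,d\mu(y)=(N-1)\nabla U(x)-\int\Big[(N-1)\frac{1-f(t)}{1-t}+f'(t)\Big](y-tx)\,d\mu(y).$$
\end{lemma}

\begin{proof}
We have $\Delta s=-Ns$, $\Delta t=-Nt$, $\nabla s\cdot\nabla t=-st$ and $|\nabla t|^2=1-t^2$. Hence, for $y\ne x$,
$$\dv_y(R\zeta)=-Ns+\frac{-st-Nst+s(1+t)}{1-t}=-\frac{(N-1)s}{1-t}.$$
The field $R\zeta$ is bounded and $N\ge2$, so the point $y=x$ gives no boundary term, and
$$\int fR\zeta\cdot\nabla\rho\,dw=\int\Big[\frac{(N-1)f}{1-t}-f'\Big]s\,d\mu .$$
It remains to note that $R$ is symmetric and that $\zeta\cdot\nabla U(x)=\int\frac s{1-t}d\mu(y)$.
\end{proof}

Assume now that $\mu$ is also a design. By \eqref{r},
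$$d\pi_x(y):=D\,r(t)\,d\mu(y)$$
is a probability measure for each $x$, and $d\pi_x(y)d\mu(x)$ is symmetric in $x,y$. Define
$$W(x)=\int RV(y)\,d\pi_x(y),\qquad\varepsilon(x)^2=\int|V(y)-RW(x)|^2d\pi_x(y)=\int|V|^2d\pi_x-|W(x)|^2 .$$
If $g$ is a polynomial of degree less than $m$, then $\int g(t)(y-tx)\,d\mu(y)=0$, because the same integral against $dw$ vanishes. So Lemma \ref{refl} with $f=r$ gives
\begin{equation}\label{W}
W(x)=(N-1)D\,\nabla U(x)=(N-1)\int\frac{y-tx}{1-t}\,d\pi_x(y).
\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$. By the symmetry of $d\pi_x\,d\mu$,
\begin{equation}\label{pyth}
\|V\|^2=\|W\|^2+\|\varepsilon\|^2 .
\end{equation}
If $\varepsilon\equiv0$, then $|V|$ is constant, and it vanishes at a maximum point of $\rho$. Therefore
\begin{equation}\label{strict}
\langle V,W\rangle<\|V\|^2\quad\text{unless }\rho\equiv1 .
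\end{equation}

Finally, let $\mu$ be any design with $H(\mu)<\infty$. For $\tau>0$ the measure $\mu_\tau=e^{\tau\Delta}\mu$ is a design with smooth positive density. We denote the associated objects by $V_\tau,W_\tau,\varepsilon_\tau$, and take their norms in $L^2(\mu_\tau)$. We have $\frac d{d\tau}H(\mu_\tau)=-\|V_\tau\|^2$ and $\frac d{d\tau}I(\mu_\tau)=-2\langle V_\tau,\nabla U_\tau\rangle$. Since $H(\mu_\tau)\le H(\mu)$, \eqref{W} yields
\begin{equation}\label{flow}
H(\mu)\ge\int_0^\infty\|V_\tau\|^2d\tau,\qquad\frac{(N-1)D}2I(\mu_{\tau_0})=\int_{\tau_0}^\infty\langle V_\tau,W_\tau\rangle\,d\tau\quad(\tau_0\ge0).
\end{equation}

\begin{lemma}\label{LY}
For all $\tau>0$ and $x\in\SN$ we have $|W_\tau(x)|^2\le\frac N{2\tau}$.
\end{lemma}

\begin{proof}
By the Li--Yau inequality \cite{LY}, the density $\rho$ of $\mu_\tau$ satisfies $|\nabla\rho|^2/\rho\le\Delta\rho+\frac N{2\tau}\rho$. Multiply by $Dr(t)$ and integrate in $y$. The left side is at least $|W_\tau(x)|^2$. The term $\int r\Delta\rho\,dw=\int\Delta r\,d\mu_\tau$ vanishes because $\mu_\tau$ is a design.
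\end{proof}

\section{Refined Estimates}

From now on $C,c$ denote positive constants depending only on $m$, unless otherwise stated. The first estimate describes the points at which the defect $\varepsilon$ is small compared with $W$.

\begin{proposition}\label{cluster}
Let $m\ge2$ and $0<\eta<1$. There are $d_0>0$ and $N_1$, depending only on $m$ and $\eta$, with the following property. If $N\ge N_1$, $\mu$ is a design with smooth positive density, and $\varepsilon(x)<d_0|W(x)|$ at a point $x$, then
$$|W(x)|>N\quad\text{and}\quad\pi_x(\{y:\ x\cdot y\ge1-\eta\})\ge1-\eta .$$
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples with $N\to\infty$ and $\varepsilon(x)/|W(x)|\to0$. We abbreviate $\pi=\pi_x$, $W=W(x)$, $\varepsilon=\varepsilon(x)$, and take $\zeta=W/|W|$ in \eqref{R}. Along a subsequence, $|W|/(N+|W|)\to a\in[0,1]$, and the law of $(t,s)$ under $\pi$ converges weakly to a probability measure $\pi_\infty$ on the closed unit disc. It suffices to show that $a=1$ and that $\pi_\infty$ is the point mass at $(1,0)$.

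The zeros of $q$ are the eigenvalues of an $\ell\times\ell$ Jacobi matrix whose entries, given by the three-term recurrence, are $O(N^{-1/2})$. So these zeros are $O(N^{-1/2})$. Hence $r$ converges uniformly to $r_\infty=t^{2\ell}$ or $\frac{1+t}2t^{2\ell}$. Moreover, $|\nabla r|^2/r=(1-t^2)r'(t)^2/r(t)$ is a polynomial of degree $m$, bounded by $C(|t|+N^{-1/2})^{2\ell-2}$. Since $D\le CN^\ell$ and $\int|t|^j\,dw\le C_jN^{-j/2}$, the design property gives
$$\Big(D\int|\nabla r|\,d\mu\Big)^2\le D\int\frac{|\nabla r|^2}r\,d\mu\le CN .$$
For a smooth tangent field $Y$ we have $\int Y\cdot V\,d\pi=-\int\dv Y\,d\pi-D\int Y\cdot\nabla r\,d\mu$. By the definition of $\varepsilon$, it follows that
\begin{equation}\label{test}
\Big|\,|W|\int Y\cdot R\zeta\,d\pi+\int\dv Y\,d\pi\Big|\le(\varepsilon+C\sqrt N)\sup|Y| .
\end{equation}

\emph{Step 1: $\pi_\infty$ is a point mass.} Let $f$ be a fixed polynomial in $(t,s)$. Apply \eqref{test} to $Y=f\nabla t$ and to $Y=(1-t)f\nabla s$, whose divergences are $-Ntf+O(1)$ and $-Ns(1-t)f+O(1)$. Divide by $N+|W|$, use \eqref{R} and pass to the limit. As $f$ is arbitrary, on the support of $\pi_\infty$ we get
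$$as=(1-a)t,\qquad a(1-t-s^2)=(1-a)s(1-t).$$
For each $a\in[0,1]$ this system has exactly one solution, namely
$$t_*=\frac{a^2}{a^2+(1-a)^2},\qquad s_*=\sqrt{t_*(1-t_*)} .$$
It remains to exclude $t_*<1$.

\emph{Step 2: the case $0<t_*<1$.} Let $\xi=\sqrt{t_*}\,x+\sqrt{1-t_*}\,\zeta$. Under $\pi$, the variable $\xi\cdot y$ tends in probability to $\sqrt{t_*}$. Restricting the integral to a neighbourhood of $(t_*,s_*)$, we find
$$1=D\int r(\xi\cdot y)\,d\mu(y)\ge\frac{r_\infty(\sqrt{t_*})}{r_\infty(t_*)}-o(1).$$
This is impossible, since $r_\infty$ is strictly increasing on $(0,1]$.

\emph{Step 3: the case $t_*=0$.} Here $|W|$ may be very small, so we need an identity with no error term. As $m\ge2$, the polynomial $q$ has a zero $t_0$. Write $r=(t-t_0)r_1$ and
$$Y=r\nabla s-r_1s\nabla t=r_1\,(t\nabla s-s\nabla t)-t_0r_1\nabla s .$$
The field $t\nabla s-s\nabla t$ generates rotations and $\deg r_1=m-1$, so $\dv Y\in\mathcal P_m$. Thus $\int Y\cdot V\,d\mu=-\int\dv Y\,d\mu=0$, and by the Cauchy--Schwarz inequality
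$$\int V\cdot\nabla s\,d\pi=D\int r_1s\,V\cdot\nabla t\,d\mu\le\Big(D\int\frac{r_1^2s^2}r\,d\mu\Big)^{1/2}\Big(\int(V\cdot\nabla t)^2d\pi\Big)^{1/2}.$$
The function $r_1^2s^2/r=rs^2/(t-t_0)^2$ belongs to $\mathcal P_m$ and is at most $Cs^2(|t|+N^{-1/2})^{2\ell-2}$. So the first factor on the right is bounded by $C$. Replacing $V$ by $|W|R\zeta$ and using \eqref{R}, we obtain
$$1-\int\frac{s^2}{1-t}\,d\pi\le C\Big(\int s^2d\pi\Big)^{1/2}+C\frac\varepsilon{|W|}.$$
Since $0\le\frac{s^2}{1-t}\le2$ and $(t,s)\to(0,0)$ in probability, the left side tends to $1$ and the right side to $0$. This contradiction completes the proof.
\end{proof}

The heat flow loses a factor $\frac N{N-1}$ at every scale, so it cannot be used at arbitrarily small scales. There we use \eqref{hls} on small caps instead. For $0<\delta\le1$ let $B_\xi=\{y:\xi\cdot y>\sqrt{1-\delta}\}$ and $b=b(\delta)=w(B_\xi)$. Let $K_\delta\mu$ be the measure with density $\mu(B_\xi)/b$ at $\xi$. The operator $K_\delta$ is a zonal convolution, so it maps designs to designs. Put
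$$\Psi(\sigma)=\min\{1,N\sqrt\sigma\}\Big(1+\ln\frac1\sigma\Big)\ \text{ for }0<\sigma\le1,\qquad\Psi(\sigma)=\frac1\sigma\ \text{ for }\sigma>1 .$$
Then $\Psi\le C\ln N$ and $\int_0^\infty\Psi(\sigma)\frac{d\sigma}\sigma\le C\ln^2N$.

\begin{proposition}\label{fine}
Let $N\ge2$ and $\delta\le\frac1{2m^2+1}$. For every design $\mu$ with $H(\mu)<\infty$,
$$F_{ND}(\mu)\ge F_{ND}(K_\delta\mu)-CD\iint\Big[N\Psi\Big(\frac{1-t}\delta\Big)+(\ln N)\mathbf 1_{\{1-t\le3\delta\}}\Big]d\mu\,d\mu .$$
\end{proposition}

We compare the gain and the loss by means of finitely many moments. Let $n=2m+2$ and
$$A_j(\mu)=\iint t^jd\mu\,d\mu-\int t^jdw,\qquad A(\mu)=\sum_{j=1}^nA_j(\mu),\qquad T(\mu)=\iint t^nd\mu\,d\mu .$$
The kernel $t^j$ is positive definite, so $A_j$ is a combination of $\|\rho_1\|_2^2,\dots,\|\rho_j\|_2^2$ with non-negative coefficients. In particular $A_j\ge0$, and neither $K_\delta$ nor $e^{\tau\Delta}$ increases $A_j$ or $T$. We also have
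\begin{equation}\label{TA}
I(\mu)=\sum_{j\ge1}\frac{A_j(\mu)}j,\qquad T(\mu)\le A(\mu)+CN^{-m-1}.
\end{equation}

\begin{lemma}\label{mom}
Let $N$ be large in terms of $m$, let $e^{-2\sqrt N}\le\delta\le e^{-\sqrt N}$ and $\nu=K_\delta\mu$. Then
$$I(\nu_{1/N})\ge cA(\mu),\qquad I(\nu)\le A(\mu)+4\sqrt N\,T(\mu)+Ce^{-\sqrt N}.$$
\end{lemma}

Proposition \ref{fine} and Lemma \ref{mom} are proved in Appendix \ref{appA}.

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{all}]
Here $\beta\le(N-1)D$. Let $u$ be as in Lemma \ref{dual}(c), so that $V=\beta\nabla U+\nabla p$. Since $\langle V,\nabla p\rangle=-\int\Delta p\,d\mu=0$, \eqref{W} gives
$$\|V\|^2=\frac\beta{(N-1)D}\langle V,W\rangle .$$
By \eqref{strict}, $\rho\equiv1$. This proves the two uniqueness statements.

Next let $\mu\ne w$ be a design with $H(\mu)<\infty$. By \eqref{flow} and \eqref{strict},
$$F_\beta(\mu)\ge F_{(N-1)D}(\mu)\ge\int_0^\infty\big(\|V_\tau\|^2-\langle V_\tau,W_\tau\rangle\big)d\tau>0 .$$
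The inequality now follows from Lemma \ref{dual}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{dual}(a), it is enough to prove $F_{ND}(\mu)>0$ for every design $\mu\ne w$ with $H(\mu)<\infty$. Let $d_0$ be given by Proposition \ref{cluster} with $\eta=\frac12$, and put $\gamma=\sqrt{1+d_0^2}-1$. By \eqref{pyth},
\begin{equation}\label{gain}
\varepsilon\ge d_0|W|\text{ on }\SN\quad\Longrightarrow\quad\|V\|^2\ge(1+\gamma)\langle V,W\rangle .
\end{equation}

\emph{Case 1: $\varepsilon_\tau\ge d_0|W_\tau|$ on $\SN$ for all $\tau>0$.} Then \eqref{flow} and \eqref{gain} give $H(\mu)\ge(1+\gamma)\frac{(N-1)D}2I(\mu)$. This exceeds $\frac{ND}2I(\mu)$ as soon as $(N-1)\gamma>1$.

\emph{Case 2: $\varepsilon_\tau(x)<d_0|W_\tau(x)|$ for some $\tau$ and $x$.} By Proposition \ref{cluster} and $r\le1$, we have $\mu_\tau(\{y:x\cdot y\ge\frac12\})\ge\frac1{2D}$. Hence
$$T(\mu)\ge T(\mu_\tau)=\Big|\int y^{\otimes n}d\mu_\tau\Big|^2\ge\Big(\int(x\cdot y)^nd\mu_\tau(y)\Big)^2\ge cD^{-2}\ge cN^{-m}.$$
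Write $A=A(\mu)$. By \eqref{TA}, for large $N$,
\begin{equation}\label{big}
T(\mu)\le2A,\qquad A\ge cN^{-m}.
\end{equation}

Let $\delta$ and $\nu$ be as in Lemma \ref{mom}, and run the heat flow from $\nu$. For $\tau\ge\frac1N$, Lemma \ref{LY} gives $|W_\tau|\le N$. By Proposition \ref{cluster}, the hypothesis of \eqref{gain} holds at all such times. For $\tau<\frac1N$ we only use $\langle V_\tau,W_\tau\rangle\le\|V_\tau\|^2$. Thus \eqref{flow} and Lemma \ref{mom} yield
$$F_{(N-1)D}(\nu)\ge\gamma\frac{(N-1)D}2I(\nu_{1/N})\ge cNDA .$$
Subtracting $\frac D2I(\nu)$, and using Lemma \ref{mom} again together with \eqref{big}, we get
\begin{equation}\label{coarse}
F_{ND}(\nu)\ge D\big(cNA-C\sqrt NA-Ce^{-\sqrt N}\big).
\end{equation}

We now average Proposition \ref{fine} over $\ln\delta\in[-2\sqrt N,-\sqrt N]$. For $t>\frac12$, the average of the bracket is at most $C\sqrt N\ln^2N\le C\sqrt N(\ln^2N)\,t^n$, by the bound on $\int\Psi\frac{d\sigma}\sigma$. For $t\le\frac12$ the bracket is at most $2Ne^{-\sqrt N}$. Combining this with \eqref{coarse} and \eqref{big}, we arrive at
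$$F_{ND}(\mu)\ge D\Big(\big(cN-C\sqrt N\ln^2N\big)A-CNe^{-\sqrt N}\Big).$$
Since $A\ge cN^{-m}$, the right side is positive for $N\ge N_0(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $u\in\mathcal L_m$ be a non-constant solution and put $\kappa=\beta/D\le N$. By Theorem \ref{all}, $\kappa>N-1$. Lemma \ref{dual}(c) and \eqref{W} give
\begin{equation}\label{V}
V(x)=\frac\kappa{N-1}W(x)=\kappa\int\frac{y-tx}{1-t}\,d\pi_x(y).
\end{equation}
Set $a=\frac1{8m^2}$ and $\eta=\frac{a^2}{2048}$, and let $d_0$ be given by Proposition \ref{cluster}. By \eqref{pyth}, for large $N$,
$$\|\varepsilon\|^2=\Big(\frac{\kappa^2}{(N-1)^2}-1\Big)\|W\|^2<d_0^2\|W\|^2 .$$
So there is $x_0$ such that $S_0=\{y:x_0\cdot y\ge1-\eta\}$ satisfies $D\mu(S_0)\ge\pi_{x_0}(S_0)\ge1-\eta$. The angular radius of $S_0$ is at most $\sqrt{8\eta}=\frac a{16}$.

Let $S_1$ be the closed cap of angular radius $a$ about $x_0$. For $x,y\in S_1$ we have $1-t\le2a^2$, hence $r(t)\ge\frac12$. Along a unit speed geodesic $x(\cdot)$ in $S_1$, the second derivative of $r(x\cdot y)$ is
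$$r''(t)(\dot x\cdot y)^2-tr'(t)\le4m^4a^2-(1-2a^2)(1-2m^4a^2)\le-\frac12 .$$
So the function $x\mapsto\pi_x(S_1)\le1$ has second derivative at most $-\frac14$ along such geodesics. Let $\xi$ be its maximum point on the convex set $S_1$, and let $d$ denote geodesic distance. Then
\begin{equation}\label{leak}
\pi_x(\SN\setminus S_1)\ge\tfrac18d(x,\xi)^2\quad\text{for }x\in S_1 .
\end{equation}
Taking $x=x_0$ gives $d(x_0,\xi)\le\frac a{16}$. Therefore $S_0$ lies within distance $\frac a8$ of $\xi$, and $S_1$ contains the cap of radius $\frac a2$ about $\xi$.

Put $z=\xi\cdot x$, $\tilde z=\xi\cdot y$ and $h(z)=(z-\cos\frac a2)_+$. Multiply \eqref{V} by $h(z)\nabla z$ and integrate against $\mu$. We integrate by parts on the left. On the right we use $\frac{\tilde z-tz}{1-t}=z+\frac{\tilde z-z}{1-t}$ and symmetrize. The result is
\begin{equation}\label{poh}
\int(1-z^2)h'(z)\,d\mu=(N-\kappa)\int zh(z)\,d\mu+\frac\kappa2\iint\frac{(h(z)-h(\tilde z))(z-\tilde z)}{1-t}\,d\pi_x(y)\,d\mu(x).
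\end{equation}
Both integrands on the right are non-negative. We claim that
$$\int(h(z)-h(\tilde z))(z-\tilde z)\,d\pi_x(y)\ge c(1-z^2)\quad\text{whenever }d(x,\xi)<\tfrac a2 .$$
If $d(x,\xi)\le\frac a4$, the integrand is at least $(\cos\frac a4-\cos\frac a2)^2$ for $y\notin S_1$, and \eqref{leak} applies. If $\frac a4<d(x,\xi)<\frac a2$, it is at least $(\cos\frac a8-\cos\frac a4)^2$ for $y\in S_0$, and $\pi_x(S_0)\ge\frac14$. This proves the claim.

Since $1-t\le2$, \eqref{poh} now gives $\int(1-z^2)h'\,d\mu\ge\frac{c\kappa}4\int(1-z^2)h'\,d\mu$. The integral is positive and $\kappa>N-1$, so this is impossible for large $N$.
\end{proof}

We end with a consequence of Lemma \ref{refl} in which no moment condition is imposed.

\begin{proposition}\label{first}
Let $N\ge2$, $\alpha>0$, $\alpha\ne1$, and let $u$ be a non-constant solution of \eqref{eq}. Then the largest eigenvalue $\lambda$ of $M=\int x\otimes x\,d\mu$ satisfies
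$$\frac1{(1+\lambda)^2}\le1-\frac{(N-1)\alpha}N .$$
\end{proposition}

\begin{proof}
Since $\alpha\ne1$, we have $\int x\,d\mu=0$; see \cite[Lemma 2.1]{GHLWXY}. Take $f(t)=(t+\lambda)^2/(1+\lambda)^2$ in Lemma \ref{refl}. Then $\int f\,d\mu(y)\le\frac\lambda{1+\lambda}$ for each $x$, and the bracket in that lemma is $\frac{(N+1)t}{(1+\lambda)^2}$ plus a constant. Pairing with $V=\beta\nabla U$ gives
$$\frac{N-1}\beta\|V\|^2\le\frac\lambda{1+\lambda}\|V\|^2+\frac{N+1}{(1+\lambda)^2}\int V\cdot M_0x\,d\mu,\qquad M_0=M-\frac{\mathrm{Id}}{N+1}.$$
Integration by parts shows that the last integral equals $(N+1)\operatorname{tr}M_0^2$. It is also at most $\|V\|(\lambda\operatorname{tr}M_0^2)^{1/2}$. Hence it is at most $\lambda\|V\|^2/(N+1)$, and $\frac{N-1}\beta\le\frac\lambda{1+\lambda}+\frac\lambda{(1+\lambda)^2}=1-\frac1{(1+\lambda)^2}$.
\end{proof}

It is shown in \cite{GLWY} and \cite[Section 2]{GHLWXY} that $N\lambda^2\ge\alpha((N+1)\lambda-1)(1+\lambda)$. Take $N=6$. For $\alpha\ge\frac37$ this implies $7\lambda^2-6\lambda+1\ge0$, while Proposition \ref{first} gives $\lambda\ge\frac{\sqrt{14}}3-1>\frac{3-\sqrt2}7$. So every non-constant solution on $\mathbb S^6$ with $\alpha\ge\frac37$, $\alpha\ne1$, has $\lambda\ge\frac{3+\sqrt2}7$. For $\alpha\ge\frac12$ the same inequality forces $\lambda\le\frac15$ or $\lambda\ge1$. Both are now impossible, and we recover the uniqueness theorems of \cite{GLWY6,GHLWXY} on $\mathbb S^6$.

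\appendix

\section{Proof of Proposition \ref{fine} and Lemma \ref{mom}}\label{appA}

We have $b(\delta)=\omega_N\int_0^{\sqrt\delta}a^{N-1}(1-a^2)^{-1/2}da$, where $\omega_N=|\mathbb S^{N-1}|/|\SN|\ge\frac12$. Hence
\begin{equation}\label{b}
b(\delta)\ge\frac{\delta^{N/2}}{2N},\qquad b(\delta')\le\Big(\frac{\delta'}\delta\Big)^{N/2}b(\delta)\quad\text{for }\delta'\le\delta\le1 .
\end{equation}
Put $k(t)=w(B_x\cap B_y)/b$ and $\sigma=(1-t)/\delta$.

\begin{lemma}\label{overlap}
If $\delta\le\frac1{2m^2+1}$, then $1-2N\sqrt\sigma\le k(t)\le r(t)$, and $k(t)=0$ for $\sigma\ge3$.
\end{lemma}

\begin{proof}
If $B_x\cap B_y$ is not empty, it lies in the cap about the midpoint of $x,y$ with parameter
$$\delta'=1-\frac{2(1-\delta)}{1+t}\le\delta-\frac{(1-\delta)(1-t)}2 .$$
By \eqref{b}, $k(t)\le(1-\frac{1-\delta}2\sigma)_+$. This vanishes for $\sigma\ge3$, and it is at most $(1-m^2(1-t))_+\le r(t)$.

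For the lower bound, let $\phi\ge\sqrt\delta$ be the angular radius of $B_x$, and let $d=d(x,y)\le\frac\pi2\sqrt{2(1-t)}$. We may assume $d<2\phi$. Then $B_x\cap B_y$ contains a cap of radius $\phi-\frac d2$. The volume of a cap divided by the $N$-th power of its radius is decreasing, so $k(t)\ge(1-\frac d{2\phi})^N\ge1-2N\sqrt\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fine}]
Let $\nu=K_\delta\mu$ and $\theta(\xi)=D\mu(B_\xi)$. Since $r(\xi\cdot y)\ge1-m^2\delta\ge\frac12$ on $B_\xi$, we have $0\le\theta\le2$. When $\theta(\xi)>0$, let $\mu^\xi$ be the normalized restriction of $\mu$ to $B_\xi$. Then
$$H(\mu)-H(\nu)=\int\big(H(\mu^\xi)+\ln b\big)\,d\nu(\xi).$$
The integrand is the relative entropy of $\mu^\xi$ with respect to the uniform measure on $B_\xi$, so it is non-negative. We may therefore multiply it by $\theta(2-\theta)\in[0,1]$ without increasing it. By \eqref{hls} and \eqref{b},
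$$H(\mu^\xi)+\ln b\ge\iint\Big(\frac N2\ln\frac1\sigma-L\Big)d\mu^\xi d\mu^\xi,\qquad L=\ln(2N)+\frac32 .$$
Fubini's theorem now gives
\begin{equation}\label{ent}
H(\mu)-H(\nu)\ge D\iint\Big(\frac N2\ln\frac1\sigma-L\Big)\Phi\,d\mu\,d\mu,\qquad\Phi(x,y)=\frac1b\int_{B_x\cap B_y}(2-\theta)\,dw .
\end{equation}
Clearly $0\le\Phi\le2k$. By Lemma \ref{overlap} and the design property,
$$\frac1b\int_{B_x}\theta\,dw=D\int k(x\cdot y')\,d\mu(y')\le D\int r(x\cdot y')\,d\mu(y')=1 .$$
Hence $\Phi\ge2k-1\ge1-4N\sqrt\sigma$.

Next, let $x'$ and $y'$ be independent and uniformly distributed in $B_x$ and $B_y$. The mean of $x'\cdot y'$ is $a^2t$ for some $a$ with $1-\delta\le a^2\le1$. By convexity, the mean of $G(x'\cdot y')$ is at least $-\ln(1-t+\delta)$. Therefore
\begin{equation}\label{ener}
I(\mu)-I(\nu)\le\iint\ln\Big(1+\frac1\sigma\Big)d\mu\,d\mu .
\end{equation}
It remains to compare the kernels in \eqref{ent} and \eqref{ener}. For $\sigma\le1$,
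$$\ln\Big(1+\frac1\sigma\Big)-\Phi\ln\frac1\sigma=\ln(1+\sigma)+(1-\Phi)\ln\frac1\sigma\le4\Psi(\sigma).$$
For $\sigma>1$ the same quantity is at most $\frac1\sigma+2(\ln3)\mathbf 1_{\{\sigma\le3\}}\le8\Psi(\sigma)$. Finally, $L\Phi\le C(\ln N)\mathbf 1_{\{\sigma\le3\}}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mom}]
Let $j\le n$. By Markov's inequality for the zonal harmonic of degree $j$, the eigenvalue of $K_\delta$ in degree $j$ is at least $1-j^2\delta\ge\frac12$. The eigenvalue of $e^{\Delta/N}$ is at least $e^{-n^2}$. Thus $A_j(\nu_{1/N})\ge cA_j(\mu)$, and \eqref{TA} gives the first estimate.

For the second, put $G_n(t)=\sum_{j>n}t^j/j=\int_0^t\frac{a^n}{1-a}da$. We have $\int G_n\,dw\ge0$, so
$$I(\nu)\le A(\mu)+\iint G_n\,d\nu\,d\nu .$$
As $n$ is even, $G_n\le t^n\max\{G,0\}\le t^n\ln\delta^{-2}+\ln_+\frac{\delta^2}{1-t}$. The first term contributes at most $4\sqrt N\,T(\mu)$. The density of $\nu$ is at most $1/b$, and $w(\{1-t<a\})\le(2a)^{N/2}$ by \eqref{b}. So the second term contributes at most
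$$\frac1b\int_0^{\delta^2}(2a)^{N/2}\frac{da}a\le4(2\delta)^{N/2}\le Ce^{-\sqrt N}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this appendix constants may depend on everything except $\delta$.

\begin{proof}[Proof of (i)]
Fix $\delta=\frac1{2m^2+1}$ in Proposition \ref{fine}. The bracket there is bounded, and so is the density of $K_\delta\mu$. Hence $F_{ND}$ is bounded below on designs, and Lemma \ref{dual}(a) gives the lower bound for $\alpha\ge\frac1D$.

Now let $\beta>ND$, and choose $\eta\in(0,1)$ with $(1-\eta)\beta>ND$. Consider the Gauss--Radau formula ($m$ even) or the Gauss--Lobatto formula ($m$ odd) for the normalized weight proportional to $(1-t^2)^{N/2-1}$. It has positive weights and is exact in degree $m$, and its nodes are $1$ and the zeros of $r$. By \eqref{r}, the weight at $1$ is $\frac1D$. Spreading each weight uniformly on the corresponding parallel gives a design $\frac1D\mu'+\mu''$, where $\mu'$ is a unit point mass. Set
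$$\mu^\delta=(1-\eta)\Big(\frac1DK_\delta\mu'+K_{\delta_1}\mu''\Big)+\eta(1+p_\delta)w,$$
where $p_\delta\in\mathcal P_m$ has mean zero and is chosen so that $\mu^\delta$ has the moments of $w$ up to order $m$. If $\delta_1$ is small and fixed, then $|p_\delta|\le1$ for all $\delta\le\delta_1$, so $\mu^\delta$ is a design with bounded density. As $\delta\to0$,
$$H(\mu^\delta)\le\frac{1-\eta}D\cdot\frac N2\ln\frac1\delta+C,\qquad I(\mu^\delta)\ge\Big(\frac{1-\eta}D\Big)^2\ln\frac1\delta-C .$$
Thus $F_\beta(\mu^\delta)\to-\infty$, and Lemma \ref{dual}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Consider the $D$ vertices of a regular simplex if $m=2$, or of a cross-polytope if $m=3$. Their symmetry group has no invariant harmonics of degree $1,\dots,m$. So every invariant function in $H^{N/2}$ belongs to $\mathcal L_m$. Let $X$ be the space of invariant functions with mean zero, and let
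$$E_\beta(v)=\frac12\sum_{j>m}\frac{\|v_j\|_2^2}{c_j}-\beta\ln\int e^vdw=\frac{\beta N}{(N-1)!}J_\alpha\Big(\frac vN\Big),\qquad v\in X .$$
Let $\mu^\delta$ be the image under $K_\delta$ of the uniform probability measure on the vertices, and let $U$ be its potential. Then $H(\mu^\delta)\le\frac N2\ln\frac1\delta+C$ and $I(\mu^\delta)\ge\frac1D\ln\frac1\delta-C$. As in Lemma \ref{dual}(b), $E_\beta(\beta U)\le\beta F_\beta(\mu^\delta)$, which tends to $-\infty$ if $\beta>ND$. This is the first assertion.

If $\beta<1/c_{m+1}=N\binom{N+m}N$, the Hessian of $E_\beta$ at $0$ is positive definite. Since $\ln\int e^vdw\ge0$ on $X$, the functional $E_\beta$ is non-increasing in $\beta$. Hence, for $\beta$ in a compact subinterval of $(ND,1/c_{m+1})$, it has a mountain pass geometry with fixed end points and positive level.

We apply Struwe's monotonicity argument in the form of \cite[Theorem 1.1]{J}. It states that a family of $C^1$ functionals $E'-\beta E''$, with $E'$ coercive, $E''\ge0$ and such a geometry, has a bounded Palais--Smale sequence at the mountain pass level for almost every $\beta$. The map $v\mapsto e^v$ is compact from $H^{N/2}$ to $L^2$, so a subsequence converges to a critical point $v\ne0$. By symmetric criticality, $u=v/N$ is a non-constant solution of \eqref{eq} in $\mathcal L_m$.
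\end{proof}

\end{document}
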